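\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\df}{def}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{The Exponential Complexity of\\ Posimodular Function Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a polynomial factor, the randomized oracle complexity of minimizing a posimodular function $f:2^V\to\mathbb R$ over the nonempty subsets of an $n$-element set $V$. It was known that $\Omega(2^{0.32n})$ oracle calls are necessary and that $O(2^{0.92n}T_f)$ time is sufficient, where $T_f$ is the cost of one call. We give a randomized algorithm that runs in $(5/4)^n n^{O(1)}T_f$ time and, for every fixed $\varepsilon>0$, a deterministic algorithm that runs in $O((5/4+\varepsilon)^nT_f)$ time. Since $\Omega((5/4)^n)$ calls are necessary, the base $5/4=2^{0.3219\ldots}$ is optimal in both settings. The same bounds hold for computing all extreme sets.

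For functions with values in $\{0,1,\ldots,d\}$, we also raise the lower bound to $\Omega((4/3)^d)$.
\end{abstract}

\section{Introduction}

A function $f:2^V\to\mathbb R$ on a set $V$ of $n$ elements is {\em posimodular} if
\begin{equation}\label{posi}
f(X)+f(Y)\ge f(X\setminus Y)+f(Y\setminus X)\qquad(X,Y\subseteq V).
\end{equation}
Examples include all monotone functions and all symmetric submodular functions, and in particular the cut functions of undirected graphs. Inequality (\ref{posi}) is the reason why the {\em extreme sets} of $f$ form a laminar family, where a nonempty set $X$ is extreme if $f(Y)>f(X)$ whenever $\emptyset\ne Y\subsetneq X$. If $f$ is submodular as well, then a nonempty minimizer, and even all extreme sets, can be found in $O(n^3T_f)$ time \cite{NI,N}. Here $T_f$ is the time for one evaluation of $f$.

We study what can be done with posimodularity alone.

\medskip
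\noindent
\begin{tabular}{ll}
\multicolumn{2}{l}{\sc Posimodular Function Minimization}\\
Input: & A value oracle for a posimodular function $f:2^V\to\mathbb R$.\\
Output: & A nonempty set $X\subseteq V$ for which $f(X)$ is smallest.
\end{tabular}

\medskip
\noindent
Ishii and Makino \cite{IM} proved that this problem needs $\Omega(2^{n/7.54})$ oracle calls, and $\Omega(2^{d/15.08})$ calls when the values lie in $\{0,1,\ldots,d\}$. In the extended version of that work, Halld\'orsson, Ishii, Makino and Takazawa \cite{HIMT} raised these bounds to $\Omega(2^{0.3219n})$ and $\Omega(2^{0.1609d})$. They also gave algorithms with running times $O(2^{0.92n}T_f)$ and $O(2^{1.271d}nT_f)$. To our knowledge these are the best previous results. They leave the optimal base for $n$ anywhere between $1.25$ and about $1.89$.

\subsection*{Our Contributions}

We close this gap. The notation $O^*$ hides factors polynomial in $n$.

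\begin{enumerate}
\item We give a randomized algorithm that finds a minimizer with probability at least $1-2^{-n}$ in $O^*((5/4)^nT_f)$ time. For every fixed $\varepsilon>0$, we give a deterministic algorithm with running time $O((5/4+\varepsilon)^nT_f)$. Both use polynomial space (Theorem~\ref{main}). They match the lower bound $\Omega((5/4)^n)$, which holds for randomized algorithms too.
\item We compute all extreme sets within the same time bounds (Corollary~\ref{extreme}).
\item For functions with values in $\{0,1,\ldots,d\}$, we show that $\Omega((4/3)^d)=\Omega(2^{0.415d})$ calls are necessary (Theorem~\ref{lower}).
\end{enumerate}

The base $5/4$ is the cost of hitting half of an unknown set. In the hard instances of \cite{IM}, an algorithm learns nothing until it queries more than half of the minimizer and nothing else. We show that this is the only obstacle. From $f$ we derive a function $g$ whose value on the undecided part of the minimizer is at most a constant times its value on almost any single element. A subset holding a little more than half of that part is then {\em deficient}: its value is far below the sum of the values of its elements. We do not branch over the many sets that might be such a subset. We take any one deficient set and shrink it to a minimal one. Apart from a bounded number of exceptions in the whole run, the minimizer does not split a minimal deficient set, so that set can be contracted.

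Contraction was already used for this problem in \cite{IM,HIMT}, where it is applied to semi-extreme sets. The function $g$ resembles the keys of Nagamochi's minimum degree orderings \cite{N}. Our covering families are a weighted form of the set-inclusion families of Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGLS}; see Gaspers \cite{G} for a related weighted notion.

Section~\ref{prelim} collects the tools. Section~\ref{hard} proves the lower bounds. Section~\ref{algo} presents the algorithms and their application to extreme sets.

\section{Preliminaries}\label{prelim}

We write $X+v$ for $X\cup\{v\}$ and $g(v)$ for $g(\{v\})$. A {\em minimizer} always means a minimizer among nonempty sets. Arithmetic operations and comparisons on function values have unit cost. Logarithms are to base $2$.

For a set function $g$ with $g(\emptyset)=0$, define the {\em weight} and the {\em deficiency} of a set $X$ by
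\[
w(X)=\sum_{v\in X}g(v),\qquad \df(X)=w(X)-g(X).
\]

\begin{lemma}\label{basic}
Let $g$ be posimodular with $g(\emptyset)=0$. Then $g\ge0$, and for $Y\subseteq X$ we have
\begin{equation}\label{remove}
g(Y)\le g(X)+w(X\setminus Y),\qquad \df(Y)\ge 2w(Y)-w(X)-g(X).
\end{equation}
\end{lemma}
\begin{proof}
Applying (\ref{posi}) to $X$ and $X$ gives $g(X)\ge0$. Applying it to $X$ and $\{v\}$ gives $g(X\setminus\{v\})\le g(X)+g(v)$ for $v\in X$. Removing the elements of $X\setminus Y$ one at a time gives the first inequality, and the second is a restatement of it.
\end{proof}

We use the following special case of the Sauer--Shelah lemma \cite{Sa,Sh}.

\begin{lemma}\label{sauer}
Let $\mathcal F$ be a family of subsets of a $t$-element set. Suppose that for every pair $\{u,v\}$, the intersection $F\cap\{u,v\}$ takes at most three values as $F$ ranges over $\mathcal F$. Then $|\mathcal F|\le t+1$.
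\end{lemma}

Let $H$ be the binary entropy function. For $0\le\sigma\le1$ and $0<q<1$, put
\[
\Phi(\sigma,q)=H(q\sigma)-\sigma H(q),\qquad \Psi(q)=\log\bigl(1+2^{-H(q)/q}\bigr).
\]
The function $\Phi(\cdot,q)$ is concave and nonnegative. Since $H(p)-\lambda p\le\log(1+2^{-\lambda})$ for all $p$ and $\lambda$, we have $\Phi(\sigma,q)\le\Psi(q)$. Note that $\Psi(1/2)=\log(5/4)>0.3219$.

\begin{lemma}\label{cover}
Fix rational $q\in(0,1)$ and $\delta>0$. Let $N$ be a set of $k$ elements with nonnegative weights $w$, where $k$ is sufficiently large, and let $0\le a\le k$ be an integer. There is a list $\C(N,a,q,\delta)$ of at most $2^{k(\Phi(a/k,q)+\delta)}$ subsets of $N$ with the following properties.
\begin{description}
\item[$(i)$] Every member $Y$ satisfies $qa\le|Y|\le qa+\delta k$.
\item[$(ii)$] Every $a$-element set $X\subseteq N$ contains a member $Y$ with $w(Y)\ge q\,w(X)$.
\end{description}
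The list can be generated deterministically in $2^{k(\Phi(a/k,q)+\delta)}k^{O(1)}$ time and polynomial space.
\end{lemma}
\begin{proof}
Let $\ell$ be a large constant. Order $N$ by nonincreasing weight and cut it into consecutive groups $G_1,\ldots,G_t$ of $\ell$ elements, the last possibly smaller.

For a group $G$ of size $p$ and for $0\le i\le p$, put $j=\lceil qi\rceil$. Let $\mathcal T(G,i)$ be a smallest family of $j$-subsets of $G$ such that every $i$-subset of $G$ contains a member. It can be found in constant time. If we draw $\lceil(\ell+1)\binom pj/\binom ij\rceil$ random $j$-subsets, then a given $i$-subset contains none of them with probability at most $e^{-\ell-1}<2^{-\ell}$. By the union bound and Stirling's formula,
\[
\log|\mathcal T(G,i)|\le p\,\Phi(i/p,q)+O(\log\ell).
\]
For every vector $(i_1,\ldots,i_t)$ with $0\le i_h\le|G_h|$ and $\sum_h i_h=a$, list all sets obtained by taking one member of each $\mathcal T(G_h,i_h)$ and adding at most $\ell$ arbitrary elements to their union. There are at most $(\ell+1)^t$ vectors. By the concavity of $\Phi(\cdot,q)$, the logarithm of the length of the list is at most
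\[
k\,\Phi(a/k,q)+O(t\log\ell)+\ell\log(k+1).
\]
Each member has between $qa$ and $qa+t+\ell$ elements. Choosing $\ell$ large and then $k$ large gives $(i)$ and the bounds on length, time and space.

To prove $(ii)$, choose a member of $\mathcal T(G_h,|X\cap G_h|)$ inside each $X\cap G_h$, and let $Y'$ be their union. Obtain $Y$ by adding the first $\ell$ elements of $X\setminus Y'$, or all of them if there are fewer. Let $I$ be an initial segment of the order. Then $|Y'\cap I|\ge q|X\cap I|-\ell$, since at most one group is cut by $I$. Either $\ell$ added elements lie in $I$, or $X\cap I\subseteq Y$. In both cases $|Y\cap I|\ge q|X\cap I|$. As $w$ is a nonnegative combination of indicator vectors of initial segments, $w(Y)\ge q\,w(X)$ follows.
\end{proof}

\section{Lower bounds for the posimodular function minimization}\label{hard}

The functions in this section are those of \cite{IM}, truncated at a level $c$. The exponent of the bound in $n$ is due to \cite{HIMT}, and we include the proof because it is the bound that our algorithms match. The truncation is what improves the bound in $d$.

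Let $N\subseteq V$, and let $k\ge1$ and $c$ be integers with $2k\le|N|\le c+k$. For $S\subseteq N$ with $|S|=2k$, call a set $X$ {\em special} if $X\subseteq S$ and $|X|\ge k+1$. For $X\subseteq N$ define
\[
h_S(X)=\begin{cases}2k-|X|&\text{if $X$ is special},\\ \min\{|X|,c\}&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{hS}
The function $h_S$ is posimodular.
\end{lemma}
\begin{proof}
It suffices to show that
\begin{equation}\label{local}
\bigl(h_S(A+v)-h_S(A)\bigr)+\bigl(h_S(B+v)-h_S(B)\bigr)\ge0
\end{equation}
for pairwise disjoint $A$, $B$ and $\{v\}$. Indeed, add the elements of $X\cap Y$ to $X\setminus Y$ in some order and to $Y\setminus X$ in the reverse order. Summing the resulting instances of (\ref{local}) gives (\ref{posi}).

The first term of (\ref{local}) is negative only if $A+v$ is special, and then it equals $-1$. In that case $|(B+v)\cap S|\le k$, so neither $B$ nor $B+v$ is special. Moreover $|B|\le|N|-k-1\le c-1$. Hence the second term equals $1$. The roles of $A$ and $B$ are symmetric, so (\ref{local}) holds.
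\end{proof}

Let $\chi(X)=1$ if $X\not\subseteq N$, and $\chi(X)=0$ otherwise. Since $\chi$ is monotone, $f_S(X)=h_S(X\cap N)+\chi(X)$ is a posimodular function on $V$. Its values lie in $\{0,\ldots,c+1\}$, and $S$ is its only minimizer.

\begin{theorem}\label{lower}
Every randomized algorithm that solves the posimodular function minimization with probability at least $2/3$ makes $\Omega((5/4)^n)$ oracle calls in the worst case. If the values lie in $\{0,1,\ldots,d\}$ and $n\ge4d/3$, then it makes $\Omega((4/3)^d)$ calls.
\end{theorem}
\begin{proof}
Suppose that the algorithm makes at most $t$ calls, and choose $S$ uniformly at random. Fix the random bits and run the algorithm, for at most $t$ calls, on the function $\min\{|X\cap N|,c\}+\chi(X)$. Consider the queried sets and the output. Unless $X\cap N$ is special for one of these sets $X$, the run on $f_S$ is identical and does not output $S$. For each $X$ this event has probability at most $\binom{2k}{k+1}/\binom{|N|}{k+1}$. Therefore
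\[
t+1\ge\frac23\binom{|N|}{k+1}\Big/\binom{2k}{k+1}=\Omega\Bigl(\sqrt k\,4^{-k}\binom{|N|}{k+1}\Bigr).
\]
For the first bound, take $N=V$, $c=n$ and $k+1=\lceil n/5\rceil$. Then $4^{-k}\binom n{k+1}=\Theta((5/4)^n/\sqrt n)$ by Stirling's formula. For the second, take $c=d-1$, $k=\lfloor d/3\rfloor$ and $|N|=c+k$. Then $4^{-k}\binom{|N|}{k+1}=\Theta((4/3)^d/\sqrt d)$.
\end{proof}

\section{Algorithms that match the lower bound}\label{algo}

Throughout this section, $S$ is a fixed minimizer of minimum cardinality. Call a nonempty set {\em small} if it has at most three elements. The algorithm examines $V$ and all small sets directly, so we assume that $4\le|S|<n$.

The two versions of the algorithm differ in one step only. In the randomized version, put $\xi=10^{-3}$ and $\delta=10^{-4}$. In the deterministic version, choose positive rationals $\xi\le10^{-3}$ and $\delta\le10^{-4}$ such that
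\begin{equation}\label{xi}
\Psi(1/2+\xi)+\delta\le\log(5/4+\varepsilon).
\end{equation}
In both versions, put $\beta=\xi/50$ and $r=\lceil64/\beta^2\rceil$, and let $m_0$ be a sufficiently large constant.

\subsection{States and their derived functions}

We first fix a scale $\theta$. For a small set $C\subseteq S$, let
\[
\kappa(C)=\min\{f(Z\cup C)-f(Z)\mid Z\subseteq V\setminus S\text{ is small}\}.
\]
By (\ref{posi}) for $S$ and $Z\cup C$, and by the choice of $S$,
\begin{equation}\label{kappa}
\kappa(C)\ge f(S\setminus C)-f(S)>0.
\end{equation}
Let $P_0$ minimize $\kappa$ among the small subsets of $S$, let $Q_0$ minimize $\kappa$ among the small subsets of $S\setminus P_0$, and put $\theta=\kappa(Q_0)$. Then $\kappa(P_0)\le\theta$, and
\begin{equation}\label{theta}
f(Z\cup C)-f(Z)\ge\theta\quad\text{for all small $C\subseteq S\setminus P_0$ and $Z\subseteq V\setminus S$}.
\end{equation}
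The triple $(P_0,Q_0,\theta)$ is determined by three small sets, so the algorithm can try all $O(n^9)$ possibilities. Statements about consistent states below refer to the correct triple. The bounds on running times and on numbers of children hold for every state and every $\theta>0$.

\begin{definition}
A {\em state} $(P,Q,\B)$ consists of disjoint sets $P,Q\subseteq V$ and a family $\B$ of pairwise disjoint small subsets of $V\setminus(P\cup Q)$, called {\em blocks}. The state is {\em consistent} if $P_0\subseteq P\subseteq S$, $Q_0\subseteq Q\subseteq S$, and $S\setminus(P\cup Q)$ is a union of blocks. In that case $T\subseteq\B$ denotes the set of those blocks. The blocks in $T$ are {\em inside} and the others are {\em outside}.
\end{definition}

We write $m=|\B|$, and $\mu$ for the total number of elements in the blocks. Thus $m\le\mu\le n$. When a set $X\subseteq\B$ is used as a subset of $V$, it stands for the union of its blocks, but $|X|$ always counts blocks.

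The {\em derived function} of a state is
\[
g(X)=f(P\cup X)+f(Q\cup X)-f(P)-f(Q)\qquad(X\subseteq\B).
\]
It satisfies $g(\emptyset)=0$. It is also posimodular: add (\ref{posi}) for $P\cup X$ and $Q\cup Y$ to (\ref{posi}) for $Q\cup X$ and $P\cup Y$. From now on, $w$ and $\df$ refer to $g$.

For disjoint $P,Q\subseteq S$, define
\[
\Delta(P,Q)=f(S\setminus P)+f(S\setminus Q)-f(P)-f(Q).
\]
This quantity is unknown to the algorithm. It serves as a potential in the analysis.

\begin{lemma}\label{state}
The function $\Delta$ is nonnegative and does not increase when $P$ or $Q$ grows. Every consistent state has the following properties.
\begin{description}
\item[$(i)$] $g(T)=\Delta(P,Q)\le2\theta$.
\item[$(ii)$] If $\emptyset\ne Z\subseteq\B\setminus T$, then $g(Z)\ge g(T)+2(f(Z)-f(S))$. In particular, $g(z)>g(T)$ for every outside block $z$.
\item[$(iii)$] For $W\subseteq\B$ and $X=W\cap T$, we have $g(W)\ge g(X)+g(W\setminus T)-\lambda(X)$, where
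\[
\lambda(X)=\bigl(\Delta(P,Q)-\Delta(P\cup X,Q)\bigr)+\bigl(\Delta(P,Q)-\Delta(P,Q\cup X)\bigr)\le4\theta.
\]
\end{description}
\end{lemma}
\begin{proof}
Nonnegativity is (\ref{posi}) for $S\setminus P$ and $S\setminus Q$. For $X\subseteq S\setminus(P\cup Q)$, we have
\begin{equation}\label{drop}
\Delta(P,Q)-\Delta(P\cup X,Q)=f(S\setminus P)+f(P\cup X)-f(S\setminus(P\cup X))-f(P).
\end{equation}
This is nonnegative by (\ref{posi}) for $S\setminus P$ and $P\cup X$. The same argument applies to $Q$.

$(i)$ The equality follows from $P\cup T=S\setminus Q$ and $Q\cup T=S\setminus P$. Since $f(P_0),f(Q_0)\ge f(S)$, inequality (\ref{kappa}) gives
\[
\Delta(P,Q)\le\Delta(P_0,Q_0)\le\kappa(P_0)+\kappa(Q_0)\le2\theta.
\]

$(ii)$ By (\ref{posi}), $f(P\cup Z)+f(S)\ge f(Z)+f(S\setminus P)$. Adding the same inequality for $Q$ gives the first claim. A block $z$ has fewer elements than $S$, so $f(z)>f(S)$.

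$(iii)$ Adding (\ref{drop}) to its counterpart for $Q$ gives $\lambda(X)=g(T)+g(X)-g(T\setminus X)$. Thus the claimed inequality is (\ref{posi}) for $g$, applied to $W$ and $T$. Finally, $\lambda(X)\le2\Delta(P,Q)\le4\theta$.
\end{proof}

\subsection{Three branching rules}

To {\em accept} a set of blocks means to remove it from $\B$ and add its elements to $P$. To {\em reject} it means only to remove it from $\B$. Each rule below replaces a state by a list of children, all with fewer blocks. A child is either {\em regular} or {\em exceptional}. If $\mu'$ denotes the value of $\mu$ in a child, the rules will satisfy
\begin{equation}\label{budget}
\sum_{\text{regular children}}(5/4)^{\mu'}\le(5/4)^{\mu}.
\end{equation}
Only the second rule has exceptional children.

A block $v$ is {\em light} if $g(v)<\theta/2$. The first rule disposes of light blocks.

\step{Rule 1.} Let $L$ be a set of $12$ light blocks. For each pair $u,v\in L$, taken in a fixed order, forbid one pattern as follows.
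\begin{description}
\item[(a)] If $f(u\cup v)-f(v)<\theta$, forbid ``$u$ is inside and $v$ is outside''.
\item[(b)] Otherwise, if $g(\{u,v\})<2\theta$, forbid ``both are outside''.
\item[(c)] Otherwise, forbid ``both are inside''.
\end{description}
For $X=L$, and for each $X\subseteq L$ that has no forbidden pattern when regarded as the set of inside blocks of $L$, create a child by accepting $X$ and rejecting $L\setminus X$.

\begin{lemma}\label{rule1}
Rule 1 satisfies $(\ref{budget})$. If the state is consistent, then so is some child.
\end{lemma}
\begin{proof}
By Lemma~\ref{sauer} there are at most $14$ children. Each has $\mu'\le\mu-12$, and $14<(5/4)^{12}$.

Let the state be consistent. If $L\subseteq T$, then the child for $X=L$ is consistent. Otherwise some light block is outside, so $g(T)<\theta/2$ by Lemma~\ref{state}$(ii)$. We check that $L\cap T$ has no forbidden pattern.

In case (a), the pattern contradicts (\ref{theta}). In case (b), we have $f(u\cup v)\ge f(v)+\theta\ge f(S)+\theta$. If both blocks were outside, Lemma~\ref{state}$(ii)$ would give $g(\{u,v\})\ge2\theta$. In case (c), if both blocks were inside, two applications of posimodularity, the second in the form (\ref{remove}), would give
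\[
g(\{u,v\})\le g(T)+g(T\setminus\{u,v\})\le2g(T)+g(u)+g(v)<2\theta. \qedhere
\]
\end{proof}

The second rule is the main one. A set $Y\subseteq\B$ is {\em useful} if
\[
|Y|\le0.3215m\qquad\text{and}\qquad\df(Y)\ge\beta\theta m.
\]
The algorithm can test this condition, and a useful set need not lie in $T$. Put
\[
\tau(k)=\beta\theta\,(k-\sqrt k).
\]

\step{Rule 2.} Let $Y$ be useful. By exhaustive search, find a smallest set $W\subseteq Y$ with $\df(W)>\tau(|W|)$.
\begin{itemize}
\item If the union of the blocks of $W$ is small, create one regular child by merging them into a single block. Otherwise create two regular children, one accepting $W$ and one rejecting $W$.
\item For each $X\subseteq W$ with $1\le\min\{|X|,|W\setminus X|\}\le r$, create two exceptional children. Both remove $W$ from $\B$. One adds $X$ to $P$, and the other adds $X$ to $Q$.
\end{itemize}

\begin{lemma}\label{rule2}
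Rule 2 takes $O^*((5/4)^mT_f)$ time, satisfies $(\ref{budget})$, and creates at most $4n^r$ exceptional children. If the state is consistent, then either some regular child is consistent, or some exceptional child is consistent and has a value of $\Delta$ smaller by at least $\beta\theta/4$.
\end{lemma}
\begin{proof}
The set $W$ exists, because $Y$ is nonempty and $\df(Y)\ge\beta\theta|Y|>\tau(|Y|)$. We have $|W|\ge2$, because $\df$ and $\tau$ vanish on sets of at most one block. The search examines at most $2^{0.3215m}\le(5/4)^m$ sets. Inequality (\ref{budget}) follows from $2<(5/4)^4$. There are at most $2n^r$ choices of $X$.

Let the state be consistent. If $W\subseteq T$ or $W\cap T=\emptyset$, then a regular child is consistent. Otherwise put $X=W\cap T$, $k_1=|X|\ge1$ and $k_2=|W\setminus X|\ge1$. The minimality of $W$ gives $\df(X)\le\tau(k_1)$ and $\df(W\setminus X)\le\tau(k_2)$. By Lemma~\ref{state}$(iii)$,
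\begin{align*}
4\theta\ge\lambda(X)&\ge\df(W)-\df(X)-\df(W\setminus X)\\
&>\beta\theta\bigl(\sqrt{k_1}+\sqrt{k_2}-\sqrt{k_1+k_2}\bigr)
\ge\frac{\beta\theta}2\sqrt{\min\{k_1,k_2\}}.
\end{align*}
For the last step, note that the expression in parentheses increases in each variable and equals $(2-\sqrt2)\sqrt{k}$ at $k_1=k_2=k$.

It follows that $\min\{k_1,k_2\}\le r$. So the two exceptional children for $X$ are created, and both are consistent. It also follows that $\lambda(X)\ge\beta\theta/2$. By the definition of $\lambda$, one of these two children lowers $\Delta$ by at least $\beta\theta/4$.
\end{proof}

In a consistent state, a set $N\subseteq\B$ is {\em biased} if $\max\{|N\cap T|,|N\setminus T|\}\ge0.801|N|$. Within a biased set, blocks can be guessed at a cost below $5/4$ each. To make this precise, observe that $\Phi(\sigma,q)/q\to\sigma\log(1/\sigma)$ as $q\to0$, and that $1/0.801<5/4$. We can therefore fix rationals $q_0,\delta_0>0$ with
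\begin{equation}\label{q0}
\Phi(0.801,q_0)+3\delta_0\le0.801\,q_0\log(5/4).
\end{equation}

\step{Rule 3.} Let $\mathcal N$ be a family of at most $m$ subsets of $\B$, each of size at least $m/3$. For each $N\in\mathcal N$ and each $Y\in\C(N,\lceil0.801|N|\rceil,q_0,\delta_0)$, create one child accepting $Y$ and one rejecting $Y$.

\begin{lemma}\label{rule3}
For $m\ge m_0$, Rule 3 takes $O^*((5/4)^mT_f)$ time and satisfies $(\ref{budget})$. If the state is consistent and some member of $\mathcal N$ is biased, then some child is consistent.
\end{lemma}
\begin{proof}
Let $N\in\mathcal N$ and $k=|N|$. For large $k$, Lemma~\ref{cover}, (\ref{q0}) and the continuity of $\Phi$ show that the list for $N$ has at most $2^{-\delta_0k}(5/4)^{0.801q_0k}$ members. Each has at least $0.801q_0k$ blocks. Hence the left side of (\ref{budget}) is at most $2m\,2^{-\delta_0m/3}(5/4)^\mu\le(5/4)^\mu$. The time bound follows in the same way. If $N$ is biased, then by Lemma~\ref{cover}$(ii)$ some listed set lies in $N\cap T$ or in $N\setminus T$.
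\end{proof}

\subsection{Finding a useful set}

We now show that when Rule 1 does not apply, we can find an input for Rule 2 or Rule 3. In this subsection we assume that $m\ge m_0$ and that at most $11$ blocks are light. Then
\begin{equation}\label{heavy}
w(X)\ge(|X|-11)\,\theta/2\ge\theta m/50\qquad\text{for all $X\subseteq\B$ with $|X|\ge m/20$}.
\end{equation}

By (\ref{remove}) and Lemma~\ref{state}$(i)$, a subset of $T$ with noticeably more than half of its weight has large deficiency. If $|T|\le0.63m$, such a subset can be small enough to be useful. For larger $T$ we need a second round to reduce its size. That round uses the following parameters, where $s$ is a guess for $|T|$.
\[
\begin{array}{c|cc|cc}
\text{range of }s & q_1 & q_2 & \Phi(s/m,q_1) & \Psi(q_2)\\ \hline
0.63m<s\le0.7m & 0.55 & 0.91 & <0.306 & <0.781\\
0.7m<s<0.801m & 0.6 & 0.834 & <0.302 & <0.664
\end{array}
\]
It is enough to evaluate $\Phi$ at the left end of each range. Indeed, the derivative $\partial\Phi/\partial\sigma=q_1\log\frac{1-q_1\sigma}{q_1\sigma}-H(q_1)$ is negative there and beyond, since $q_1\sigma>1/3$ and $q_1<H(q_1)$. Both rows satisfy
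\begin{equation}\label{params}
q_1q_2\le0.5005\qquad\text{and}\qquad2q_2-1/q_1\ge1/750.
\end{equation}

\medskip
\noindent{\bf Procedure} {\sc Search}$(P,Q,\B)$

\step{Step 1 (deterministic version).} For each integer $s\le0.63m$, test all members of $\C(\B,s,1/2+\xi,\delta)$ for usefulness.

\step{Step 1 (randomized version).} Repeat the following $\lceil2000n(m+1)(5/4)^m\rceil$ times. Form $A\subseteq\B$ by including each block independently with probability $1/5$. For each of the at most $m+1$ sets of the form $G=\{b\in\B\setminus A\mid g(A+b)\le t\}$ with $t\in\mathbb R$, and for each $j\le|G|$, test the union of $A$ and the $j$ heaviest blocks of $G$. Ties in weight are broken in a fixed order.

\step{Step 2.} For each integer $s$ with $0.63m<s<0.801m$, take $q_1,q_2$ from the table and look for a member $W_s$ of $\C(\B,s,q_1,\delta)$ with
\begin{equation}\label{Ws}
g(W_s)\le(1/q_1-1)\,w(W_s)+2\theta.
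\end{equation}
If there is one, keep only the first, and test all members of $\C(W_s,a,q_2,\delta)$ for all integers $0\le a\le0.801|W_s|$.

\step{Step 3.} If some tested set is useful, return it. Otherwise return the family $\mathcal N$ consisting of $\B$ and the sets $W_s$ that were kept.

\medskip
Since $|W_s|\ge q_1s>m/3$, the family $\mathcal N$ is a valid input for Rule 3.

\begin{lemma}\label{time}
{\sc Search} takes $O^*((5/4+\varepsilon)^mT_f)$ time in the deterministic version and $O^*((5/4)^mT_f)$ time in the randomized version.
\end{lemma}
\begin{proof}
For Step 1, this follows from (\ref{xi}) and from the number of repetitions, respectively. In Step 2, the list $\C(\B,s,q_1,\delta)$ has length at most $2^{0.31m}$. Moreover $|W_s|\le q_1s+\delta m$, so the logarithm of the length of $\C(W_s,a,q_2,\delta)$ is at most
\[
\max\{(0.385+\delta)(0.781+\delta),\ (0.4806+\delta)(0.664+\delta)\}\,m<0.32m.
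\]
Thus Step 2 takes $O^*((5/4)^mT_f)$ time.
\end{proof}

The next lemma explains why the randomized version needs no $\varepsilon$. A random half of $T$ reveals a constant fraction of the weight of the other half.

\begin{lemma}\label{boost}
Let the state be consistent, with $0.199m<|T|\le0.63m$. With probability at least $1-e^{-2n}$, the randomized Step 1 tests a set $Y\subseteq T$ with $|Y|\le0.51|T|$ and $w(Y)\ge0.501\,w(T)$.
\end{lemma}
\begin{proof}
Put $s=|T|$. Let $\mathcal A$ be the family of subsets of $T$ of size $\lfloor(s-1)/2\rfloor$ or $\lfloor s/2\rfloor$. These two sizes add up to $s-1$. For $A\in\mathcal A$, define
\[
G(A)=\{b\in\B\setminus A\mid g(A+b)\le g(T\setminus A)\}.
\]
For an outside block $z$, posimodularity gives $g(A+z)+g(T)\ge g(z)+g(T\setminus A)$. Since $g(z)>g(T)$ by Lemma~\ref{state}$(ii)$, we have $z\notin G(A)$. Hence $G(A)\subseteq T$.

Choose $A\in\mathcal A$ uniformly at random, and fix $b\in T$. Then $1/2-1/s\le\Pr[b\in A]\le1/2$. The map $A\mapsto A'=T\setminus(A+b)$ is an involution on the members of $\mathcal A$ that avoid $b$. For such a member, $b\in G(A)$ if and only if $g(A+b)\le g(A'+b)$. Thus $b$ belongs to at least one of $G(A)$ and $G(A')$, and $\Pr[b\in G(A)]\ge1/4$.

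Let $Y(A)$ consist of $A$ and the $\lfloor s/100\rfloor$ heaviest blocks of $G(A)$, or all of $G(A)$ if it has fewer. Then $Y(A)\subseteq T$ and $|Y(A)|\le0.51s$, and $Y(A)$ is tested whenever $A$ is sampled. As $s$ is large and $|G(A)|\le s$, the added blocks carry at least $1/101$ of the weight of $G(A)$. Therefore
\[
\mathbb E\,w(Y(A))\ge\Bigl(\frac12-\frac1s+\frac1{404}\Bigr)w(T)\ge0.502\,w(T).
\]
Since $w(Y(A))\le w(T)$, at least a $10^{-3}$ fraction of $\mathcal A$ satisfies $w(Y(A))\ge0.501\,w(T)$.

We have $|\mathcal A|\ge2^s/(s+1)$. One repetition of Step 1 samples a given $A\in\mathcal A$ with probability $(4/5)^m4^{-|A|}\ge(4/5)^m2^{-s}$. So each repetition succeeds with probability at least $10^{-3}(4/5)^m/(m+1)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{search}
On a consistent state, {\sc Search} returns either a useful set or a family with a biased member. In the randomized version, this holds with probability at least $1-e^{-2n}$.
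\end{lemma}
\begin{proof}
Put $s=|T|$. We may assume that $\B$ is not biased, that is, $0.199m<s<0.801m$.

{\bf Case $s\le0.63m$.} By Lemma~\ref{cover} or Lemma~\ref{boost}, Step 1 tests a set $Y\subseteq T$ with $|Y|\le0.51s+\delta m\le0.3215m$ and $w(Y)\ge(1/2+\xi)w(T)$. By (\ref{remove}), Lemma~\ref{state}$(i)$ and (\ref{heavy}),
\[
\df(Y)\ge2\xi\,w(T)-2\theta\ge2\beta\theta m-2\theta\ge\beta\theta m.
\]
Thus $Y$ is useful.

{\bf Case $s>0.63m$.} The list $\C(\B,s,q_1,\delta)$ has a member $W\subseteq T$ with $w(W)\ge q_1w(T)$. By (\ref{remove}),
\[
g(W)\le2\theta+w(T)-w(W)\le2\theta+(1/q_1-1)\,w(W).
\]
Hence Step 2 keeps some set $W_s$, though not necessarily this one. If $W_s$ is biased, we are done. Otherwise each of $W_s\cap T$ and $W_s\setminus T$ has fewer than $0.801|W_s|$ blocks and more than $0.199|W_s|>m/20$ blocks. By Lemma~\ref{state}$(iii)$ and (\ref{Ws}),
\[
g(W_s\cap T)+g(W_s\setminus T)\le(1/q_1-1)\,w(W_s)+6\theta.
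\]
So one of these two parts, say $X$, satisfies $g(X)\le(1/q_1-1)w(X)+3\theta$.

For $a=|X|$, Step 2 tests a set $Y\subseteq X$ with $w(Y)\ge q_2w(X)$. By (\ref{remove}), (\ref{params}) and (\ref{heavy}),
\[
\df(Y)\ge(2q_2-1/q_1)\,w(X)-3\theta\ge\frac{\theta m}{37500}-3\theta\ge\beta\theta m,
\]
where we used $\beta\le1/50000$ and $m\ge m_0$. Its size satisfies
\[
|Y|\le0.801\,q_2(q_1s+\delta m)+\delta m\le(0.801^2\cdot0.5005+2\delta)\,m<0.3215m.
\]
Thus $Y$ is useful.
\end{proof}

\subsection{The algorithm and its analysis}

\noindent{\bf Algorithm} {\sc Minimize}$(f)$

\step{Step 1.} Record $V$ and all small sets.

\step{Step 2.} For all pairwise disjoint small sets $P,Q,Z$ with $\theta:=f(Z\cup Q)-f(Z)>0$, explore the following tree depth first. Its root is the state $(P,Q,\B)$ whose blocks are the singletons of $V\setminus(P\cup Q)$. At each state, carry out the first applicable item.
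\begin{description}
\item[(2a)] If $m<m_0$, record $P\cup Q\cup X$ for every $X\subseteq\B$. The state is a leaf.
\item[(2b)] If at least $12$ blocks are light, apply Rule 1.
\item[(2c)] Run {\sc Search}. Apply Rule 2 if it returns a useful set, and Rule 3 otherwise.
\end{description}
Discard every state whose path from the root has more than $8/\beta$ exceptional steps.

\step{Step 3.} Output a recorded set of least value, breaking ties in favor of smaller cardinality.

\begin{theorem}\label{main}
A minimum-cardinality minimizer of a posimodular function can be found in polynomial space
\begin{description}
\item[$(i)$] by a randomized algorithm in $O^*((5/4)^nT_f)$ time, with probability at least $1-2^{-n}$, and
\item[$(ii)$] by a deterministic algorithm in $O((5/4+\varepsilon)^nT_f)$ time, for every fixed $\varepsilon>0$.
\end{description}
\end{theorem}
\begin{proof}
We first show that $S$ is recorded. One of the trees has the correct triple $(P_0,Q_0,\theta)$, and its root is consistent. By Lemmas~\ref{rule1}, \ref{rule2}, \ref{rule3} and~\ref{search}, we can pass from a consistent state with $m\ge m_0$ to a consistent child, using an exceptional child only when it lowers $\Delta$ by at least $\beta\theta/4$. By Lemma~\ref{state}, $\Delta$ starts at a value at most $2\theta$, never increases along this path, and stays nonnegative. So the path has at most $8/\beta$ exceptional steps and is not discarded.

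Every step reduces the number of blocks. After at most $n$ steps the path therefore reaches a consistent leaf, where $S$ is recorded. In the randomized version, the probability that {\sc Search} fails somewhere on the path is at most $ne^{-2n}\le2^{-n}$.

We next bound the running time of an arbitrary tree. Give a state reached by $j$ exceptional steps the mass $(5/4)^\mu(4n^{r+1})^{-j}$. By (\ref{budget}) and Lemma~\ref{rule2}, the total mass of its children is at most $1+1/n$ times its own. The depth is at most $n$, so the total mass of the tree is at most $3(n+1)(5/4)^n$. Since $j\le8/\beta$ for all explored states,
\[
\sum_{\text{explored states}}(5/4)^\mu\le3(n+1)(4n^{r+1})^{8/\beta}(5/4)^n=O^*((5/4)^n).
\]
Recall that $m\le\mu\le n$. By Lemmas~\ref{rule2}, \ref{rule3} and~\ref{time}, the work at a state is $O^*((5/4)^\mu T_f)$ in the randomized version and $O^*((5/4)^\mu(1+4\varepsilon/5)^nT_f)$ in the deterministic version. There are $O(n^9)$ trees. This proves $(i)$, and it proves $(ii)$ after running the algorithm with $\varepsilon/2$ to absorb the polynomial factor.

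All lists are generated one member at a time, and only the best recorded set is stored. Hence polynomial space suffices.
\end{proof}

\subsection{Extreme sets}

\begin{corollary}\label{extreme}
All extreme sets of a posimodular function can be computed within the time bounds of Theorem~\ref{main}. This task also requires $\Omega((5/4)^n)$ oracle calls.
\end{corollary}
\begin{proof}
Consider the task of listing the extreme sets in a family $\mathcal F$ that consists either of all nonempty subsets or of all nonempty proper subsets of some $U\subseteq V$. If $\mathcal F\ne\emptyset$, find a set $X\in\mathcal F$ of least value and, subject to this, of least cardinality. This takes at most $n$ applications of Theorem~\ref{main}, to $U$ or to the sets $U\setminus\{v\}$.

The set $X$ is extreme, and no proper superset of $X$ in $\mathcal F$ is extreme. By laminarity, every other extreme set in $\mathcal F$ is a proper subset of $X$ or a subset of $U\setminus X$. We recurse on these two families. A laminar family has fewer than $2n$ nonempty members, so $O(n^2)$ applications suffice. In the randomized version, we repeat each application $O(n)$ times and keep the best answer.

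The lower bound follows from Theorem~\ref{lower}, since an extreme set of least value is a minimizer.
\end{proof}

\begin{remark}
The polynomial factor in Theorem~\ref{main}$(i)$ has very large degree, and we have made no attempt to reduce it. Two questions remain open. The first is whether the deterministic bound can be sharpened from $(5/4+\varepsilon)^n$ to $O^*((5/4)^n)$; randomness enters our algorithm only through Lemma~\ref{boost}. The second is whether the base $4/3$ in Theorem~\ref{lower} is optimal for functions with values in $\{0,1,\ldots,d\}$.
\end{remark}

\end{document}
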